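\documentclass[reqno]{amsart}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ccF}{\mathscr F}
\newcommand{\ccL}{\mathscr L}
\newcommand{\ccO}{\mathscr O}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\pc}{\mathrm{pc}}
\DeclareMathOperator{\tr}{tr}

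\begin{document}

\title[The Kolmogorov equation for non-linear affine processes]{The Kolmogorov equation for affine jump-diffusions under parameter uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider affine jump-diffusions on $\R_{\ge0}^m\times\R^n$ whose parameters vary in an arbitrary relatively compact set of admissible parameters. For continuous payoffs vanishing at infinity, the value function is the only viscosity solution of the non-linear Kolmogorov equation which vanishes at infinity. No Feller condition, ellipticity or moment bound is needed. Among bounded functions, uniqueness holds if and only if a non-linear Riccati equation started at zero has only the trivial solution. This can fail even if each single model has bounded jumps.

In the one-dimensional setting of Fadina, Neufeld and Schmidt we obtain existence and uniqueness for every parameter set and every continuous payoff of polynomial growth.
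\end{abstract}

\maketitle

\section{Introduction}

The parameters of a financial model are estimated with error. For the Cox-Ingersoll-Ross (CIR) model or the Heston model, a confidence region may well contain parameters on both sides of the Feller threshold, and it may leave the law of the jumps largely open. Robust prices over such a region are computed from a non-linear Kolmogorov equation. One therefore needs to know for which regions this equation determines the price.

Building on the non-linear L\'evy processes of \cite{NN}, \cite{FNS} introduced non-linear affine processes in dimension one, with drift $b^0+b^1x$, variance $a^0+a^1x^+$ and no jumps. Their main result, Theorem 4.1, states that the value function of a Lipschitz payoff is a viscosity solution. It is formulated for \emph{proper} families: either $a^0$ stays away from zero, or $a^0=0$ and the Feller condition $2b^0\ge a^1$ holds for all parameters. Their uniqueness results concern the same two cases, the second one relying on \cite{Amadori}. Higher dimensions and jumps were left open.

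\cite{BBO} constructed multi-dimensional non-linear affine processes with jumps. They obtain the viscosity property provided that the value function is continuous, and uniqueness for a modified parameter map under a Lipschitz condition. For general non-linear Markov processes, \cite{CN24,CN25} prove continuity under local Lipschitz conditions, or under ellipticity for diffusions, and uniqueness for Lipschitz coefficients. \cite{DFKN24,DFKN25} reduce comparison principles to the existence of suitable couplings and Lyapunov functions. \cite{PCP} describe what can be said for local operators in the absence of uniqueness. For the linear Heston equation, \cite{Lombardo} proves uniqueness without the Feller condition. The affine class poses three difficulties at once: the volatility is only H\"older continuous at an attainable boundary, jumps of infinite variation occur at a state-dependent rate, and the process may explode.

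Here we settle the question on the canonical state space of \cite{DFS}, assuming only that the parameter set is relatively compact; see Theorem \ref{thm:main}. In the class of functions vanishing at infinity, the value function is always the unique viscosity solution. For bounded functions the same statement is false in general, and we determine exactly when it holds. The criterion extends the characterization of conservative affine processes in \cite{MMS}, but it cannot be checked one parameter at a time. A moment condition gives the result for payoffs of polynomial growth. In particular, properness and the Lipschitz assumption can both be removed from the theorem of \cite{FNS}, and uniqueness holds throughout.

The proof uses several known ideas. The penalization is built from the functions of \cite{YW}. Splitting two branching rates into a common part and an excess is the device behind the stochastic equations of \cite{DL} and \cite{FL}. From \cite{DFKN24} we take the use of couplings together with a test function form of the Crandall-Ishii lemma. The value function is enclosed between two envelopes, in the spirit of \cite{Nisio} and \cite{BT}. The main new estimate, Proposition \ref{prop:comp}, has a constant which does not depend on the tails of the jumps. For this reason it yields both uniqueness and, when the criterion fails, a second solution.

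Section \ref{sec:setup} contains the setting and the Riccati criterion, and Section \ref{sec:DP} the dynamic programming inequalities. In Section \ref{sec:K} we prove the main theorem and give examples. Section \ref{sec:concl} concludes, and the appendix constructs the test functions.

\section{Setup}\label{sec:setup}

Fix $T>0$ and $d=m+n\ge1$. Let $I=\{1,\dots,m\}$, $I_0=\{0\}\cup I$ and $J=\{m+1,\dots,d\}$. We write $\jx=(1+|x|^2)^{1/2}$ and use the truncation function $h_k(z)=(-1)\vee z_k\wedge1$. A parameter $\theta$ consists of vectors $b^0,\dots,b^d\in\R^d$ together with positive semidefinite matrices $a^i$ and L\'evy measures $\nu^i$, $i\in I_0$. Set
\[
b^\theta(x)=b^0+\sum_{i=1}^dx_ib^i,\qquad a^\theta(x)=a^0+\sum_{i\in I}x_i^+a^i,\qquad \nu^\theta(x)=\nu^0+\sum_{i\in I}x_i^+\nu^i .
\]
The associated generator is
\begin{align*}
\ccL^\theta f(x)&=b^\theta(x)\cdot\nabla f(x)+\cM^0f(x)+\sum_{i\in I}x_i^+\cM^if(x),\\
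\cM^if(x)&=\tfrac12\tr(a^iD^2f(x))+\int\big(f(x+z)-f(x)-h(z)\cdot\nabla f(x)\big)\,\nu^i(dz).
\end{align*}
We treat two cases simultaneously.
\begin{enumerate}[(A)]
\item The state space is $\ccO=\R_{\ge0}^m\times\R^n$, each $\nu^i$ is concentrated on $\ccO$, and
\begin{equation}\label{eq:adm}
a^i_{kk}=0,\quad \int h_k\,d\nu^i\le b^i_k\quad(i\in I_0,\ k\in I\setminus\{i\}),\qquad b^j_k=0\quad(j\in J,\ k\in I).
\end{equation}
These are the admissible parameters without killing of \citet[Definition 2.6]{DFS}, written with a single truncation function.
\item $\ccO=\R$, $d=m=1$ and $\nu^0=\nu^1=0$, with no restriction on $b^0,b^1\in\R$ and $a^0,a^1\ge0$. This is the setting of \cite{FNS}.
\end{enumerate}

The following assumption is in force throughout. It is the usual criterion for relative compactness of a family of infinitely divisible laws.

\begin{assumption}\label{ass}
$\Theta$ is a non-empty set of parameters, all of type (A) or all of type (B), with
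\begin{gather*}
\cK:=\sup_{\theta\in\Theta}\Big(\sum_{i=0}^d|b^i|+\sum_{i\in I_0}\Big(|a^i|+\int(|z|^2\wedge1)\,\nu^i(dz)\Big)\Big)<\infty,\\
N(r):=\sup_{\theta\in\Theta}\sum_{i\in I_0}\nu^i(|z|>r)\longrightarrow0\quad\text{as }r\to\infty .
\end{gather*}
\end{assumption}

The letter $C$ denotes constants which depend only on $d$ and $\cK$. Taylor's formula gives, for $r\ge1$,
\begin{equation}\label{eq:basic}
|\cM^if(x)|\le C\|f\|_{C^2(\{y\in\ccO:\,|y-x|\le r\})}+\int_{|z|>r}|f(x+z)|\,\nu^i(dz).
\end{equation}
We put $Gf=\sup_{\theta\in\Theta}\ccL^\theta f$ and $Q=[0,T]\times\ccO$, and write $C^{1,2}(Q)$ for the restrictions to $Q$ of $C^{1,2}$ functions on $\R\times\R^d$. Let $\cD$ consist of those $\phi\in C^{1,2}(Q)$ which equal a constant, denoted by $\phi(\dagger)$, for large $|x|$.

For $\phi\in\cD$ the functions $\ccL^\theta\phi$ are equicontinuous, by \eqref{eq:basic} applied to differences of translates of $\phi$. They are also uniformly bounded. Indeed, the drift term vanishes for large $|x|$, and $\ccL^\theta\phi$ vanishes for large $|x_I|$ because jumps do not decrease $x_I$. So $G\phi$ is bounded and continuous, and
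\[
C_\phi:=\sup_{\theta\in\Theta}\|\partial_t\phi+\ccL^\theta\phi\|_\infty<\infty .
\]

Finally, fix a smooth non-increasing function $\gamma$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $r\ge1$ let $\gamma_r(x)=\gamma(r^{-1}\log\jx)$. Then $\gamma_r$ has compact support, $\gamma_r\uparrow1$, and
\begin{equation}\label{eq:gamma}
\jx|\nabla\gamma_r(x)|+\jx^2|D^2\gamma_r(x)|\le C/r .
\end{equation}

\subsection{Non-linear affine processes}
Since no moments are assumed, we have to allow for explosion. Let $\ccO\cup\{\dagger\}$ be the one-point compactification, with $|\dagger|=\infty$. For a c\`adl\`ag path $X$ in this space let $\tau_k=\inf\{s\le T:|X_s|\ge k\}$, where $\inf\emptyset=\infty$, and $\tau_\infty=\lim_k\tau_k$. Let $\Omega$ be the set of paths which equal $\dagger$ from $\tau_\infty$ on. Given a law $P$ on $\Omega$, we use the usual augmentation $(\ccF_s)$ of the canonical filtration.

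\begin{definition}
For $(t,x)\in Q$, the set $\cA(t,x,\Theta)$ consists of the laws $P$ under which $X=x$ on $[0,t]$ and the following holds for each $k$. The stopped process $X^{\tau_k}$ is an $\ccO$-valued semimartingale with absolutely continuous characteristics, whose densities belong to
\[
\big\{\big(b^\theta(X_{s-}),a^\theta(X_{s-}),\nu^\theta(X_{s-})\big):\theta\in\Theta\big\}
\]
for $ds\otimes P$-almost all points with $t<s\le\tau_k\wedge T$.
\end{definition}

For a payoff $\psi:\ccO\to\R$ we set $\psi(\dagger)=0$ and define the value function
\begin{equation}\label{eq:v}
v(t,x)=\sup_{P\in\cA(t,x,\Theta)}E^P[\psi(X_T)].
\end{equation}
In case (B), with $\Theta$ a product of intervals, this is the value function of \cite{FNS}.

\begin{lemma}\label{le:linear}
For each $\theta\in\Theta$ there is a Markov family of laws $P^\theta_x\in\cA(0,x,\{\theta\})$ whose transition operators $S^\theta_sf(x)=E^{P^\theta_x}[f(X_s);\,s<\tau_\infty]$ preserve $C_b(\ccO)$.
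\end{lemma}
\begin{proof}
In case (B) the stochastic differential equation has continuous coefficients of linear growth, and pathwise uniqueness holds by \cite{YW}. The solutions therefore form a Markov family which is weakly continuous in $x$.

In case (A), Theorem 2.7 in \cite{DFS} provides a Feller semigroup whose generator agrees with $\ccL^\theta$ on $C_c^2(\ccO)$ and whose Fourier transforms are exponential-affine in $x$. In particular its kernels are weakly continuous. For $f\in C_b^2$, apply Dynkin's formula to $f\gamma_r$, stop at $\tau_k$ and let $r\to\infty$. With $f(\dagger)=0$, it follows that $f(X_{s\wedge\tau_k})-\int_0^{s\wedge\tau_k}\ccL^\theta f(X_u)\,du$ is a martingale. The choice $f=1$ shows that $X^{\tau_k}$ is $\ccO$-valued. General $f$ identify its characteristics, by \citet[Theorem II.2.42]{JS}.
\end{proof}

Take times $t=t_0<\dots<t_k=T$ and Borel maps $\vartheta_j:\ccO\to\Theta$ with countable range. Running on $[t_j,t_{j+1}]$ the process with parameter $\vartheta_j(X_{t_j})$ produces a law in $\cA(t,x,\Theta)$. We denote by $v^{\pc}$ the supremum in \eqref{eq:v} over these \emph{piecewise constant} laws.

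\subsection{The non-linear Riccati equation}
Consider case (A) and identify $\lambda\in[0,1]^m$ with $(\lambda,0)\in\R^d$. For $i\in I_0$ let
\[
R_i^\theta(\lambda)=b^i\cdot\lambda-\tfrac12\lambda\cdot a^i\lambda+\int\big(1-e^{-\lambda\cdot z}-\lambda\cdot h(z)\big)\,\nu^i(dz),\qquad R_i=\sup_{\theta\in\Theta}R_i^\theta .
\]
If $\ell$ and $\lambda$ are $C^1$ functions and $g(t,x)=\exp(-\ell(T-t)-\lambda(T-t)\cdot x)$, then
\begin{equation}\label{eq:exp}
\partial_tg+\ccL^\theta g=g\,\Big(\dot\ell-R_0^\theta(\lambda)+\sum_{i\in I}x_i\big(\dot\lambda_i-R_i^\theta(\lambda)\big)\Big).
\end{equation}

\begin{definition}
Condition (R) holds if, on every interval $[0,s]$, the only $[0,1]^m$-valued solution of
\begin{equation}\label{eq:ric}
\dot\lambda_i=R_i(\lambda),\quad i\in I,\qquad\lambda(0)=0,
\end{equation}
is $\lambda\equiv0$. In case (B), and if $m=0$, we regard (R) as satisfied.
\end{definition}

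For a single parameter, (R) is equivalent to conservativeness, see \cite{MMS}.

\begin{lemma}\label{le:R}
The functions $R_i$ are continuous, $R_i(0)=0$, and $R_i(s\lambda)\ge sR_i(\lambda)$ for $s\in[0,1]$. There is a constant $C_0\ge0$ such that $R^\theta_0(\lambda)\ge0$ and $R_i^\theta(\lambda)\ge-C_0\lambda_i$ for all $i\in I$ and $\theta\in\Theta$.
\end{lemma}
\begin{proof}
Removing the jumps larger than $r$ changes $R_i^\theta$ by at most $CN(r)$ and leaves a function which is Lipschitz, uniformly in $\theta$. This gives continuity. Each $R_i^\theta$ is concave and vanishes at $0$, which gives the inequality along rays. By \eqref{eq:adm}, $R_0^\theta(\lambda)\ge\int(1-e^{-\lambda\cdot z})\,d\nu^0\ge0$ and
\[
R_i^\theta(\lambda)\ge b_i^i\lambda_i-\tfrac12a^i_{ii}\lambda_i^2+\int\big(1-e^{-\lambda_iz_i}-\lambda_ih_i(z)\big)\,\nu^i(dz)\ge-C_0\lambda_i.\qedhere
\]
\end{proof}

The first part of the next result says that no model comes in from infinity. The second says that under (R) no model escapes.

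\begin{lemma}\label{le:cut}
Let $\eps>0$ and let $K\subset\ccO$ be compact.
\begin{enumerate}[(i)]
\item There is $f\in\cD$ with $f\ge0$, $f(\dagger)=0$, $f(T,\cdot)\ge1$ on $K$, and $\partial_tf+Gf\le\eps$.
\item Under (R), there is $f\in\cD$ with $0\le f\le1$, $f(\dagger)=0$, $f\ge1-\eps$ on $[0,T]\times K$, and $\partial_tf+\ccL^\theta f\ge-\eps$ for all $\theta\in\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (B), $f=\gamma_r$ with large $r$ works for both parts, by \eqref{eq:gamma}. In case (A), let $g$ be as in \eqref{eq:exp}, with $\lambda$ taking values in $(0,1]^m$. For fixed $(t,x)$ put $k(z)=e^{-\lambda(T-t)\cdot z}(\gamma_r(x+z)-\gamma_r(x))$. Then
\[
\ccL^\theta(g\gamma_r)-\gamma_r\ccL^\theta g=g\,b^\theta\cdot\nabla\gamma_r+g\,\Big(\cM^0k(0)+\sum_{i\in I}x_i\cM^ik(0)\Big).
\]
On $\ccO$ we have $|k|\le1$, and the $C^2$ norm of $k$ on $\{z\in\ccO:|z|\le\sqrt r\}$ is at most $C/\sqrt r$. So \eqref{eq:basic} gives $|\cM^ik(0)|\le C/\sqrt r+N(\sqrt r)$. Since $g\cdot(1+|x_I|)$ is bounded, the displayed expression tends to $0$ as $r\to\infty$, uniformly on $Q$ and in $\theta$. We may thus take $f=g\gamma_r$ with large $r$, once $g$ has been chosen suitably.

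For (i) take $\lambda_i(s)=e^{-C_0s}$, and a constant $\ell$ such that $g(T,\cdot)\ge1$ on $K$. By \eqref{eq:exp} and Lemma \ref{le:R}, $\partial_tg+Gg\le0$.

For (ii), extend $R$ to $\R^m$ by composing it with the projection onto $[0,1]^m$. By Peano's theorem, $\dot\lambda=R(\lambda)$ has a solution $\lambda^\eta$ on $[0,T]$ starting from $(\eta,\dots,\eta)$, for each $\eta>0$. Lemma \ref{le:R} gives $\lambda^\eta_i(s)\ge\eta e^{-C_0s}$. As $\eta\to0$, every uniform limit point solves \eqref{eq:ric} as long as it stays in $[0,1]^m$, and hence vanishes by (R). By the Arzel\`a-Ascoli theorem, $\lambda^\eta\to0$ uniformly. Take $\lambda=\lambda^\eta$ and $\ell(s)=\int_0^sR_0(\lambda^\eta(u))\,du$ with small $\eta$. Then $1-\eps\le g$ on $[0,T]\times K$ and $g\le1$, and \eqref{eq:exp} is non-negative for all $\theta$.
\end{proof}

\section{Dynamic programming}\label{sec:DP}

We only need two one-sided forms of the dynamic programming principle. Both can be obtained without measurable selection theorems.

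\begin{lemma}\label{le:dynkin}
Let $P\in\cA(t,x,\Theta)$, $\phi\in\cD$ and $t\le s\le s+\delta\le T$. With the integrand equal to $0$ at $\dagger$,
\begin{equation}\label{eq:dynkin}
E^P[\phi(s+\delta,X_{s+\delta})\,|\,\ccF_s]\le\phi(s,X_s)+E^P\Big[\int_s^{s+\delta}(\partial_t\phi+G\phi)(u,X_u)\,du\,\Big|\,\ccF_s\Big].
\end{equation}
If $\chi\in\cD$ satisfies $\chi\ge\partial_t\phi+G\phi$ and $\chi(\dagger)\ge0$, then
\begin{equation}\label{eq:second}
E^P[\phi(s+\delta,X_{s+\delta})\,|\,\ccF_s]\le\phi(s,X_s)+\delta\chi(s,X_s)+C_\chi\delta^2 .
\end{equation}
\end{lemma}
\begin{proof}
By It\^o's formula, $\phi(s,X_s)-\int_t^s(\partial_t\phi+G\phi)(u,X_u)\,du$, stopped at $\tau_k$, is a bounded supermartingale. Let $k\to\infty$, noting that $\phi(\tau_k,X_{\tau_k})=\phi(\dagger)$ on $\{\tau_k\le T\}$ for large $k$. This proves \eqref{eq:dynkin}. For \eqref{eq:second}, bound the integrand by $\chi$ and apply \eqref{eq:dynkin} to $\chi$.
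\end{proof}

Let $\psi\in C_b(\ccO)$ and $S_\delta f=\sup_\theta S^\theta_\delta f$. The lower envelope is the one of \cite{Nisio}:
\[
\underline v(t,x)=\sup_{t=t_0<\dots<t_k=T}S_{t_1-t_0}\cdots S_{t_k-t_{k-1}}\psi(x),\qquad\underline v(T,\cdot)=\psi .
\]
For the upper envelope, let $M^P_s=E^P[\psi(X_T)\,|\,\ccF_s]$. Consider all $(t,x)\in Q$, $P\in\cA(t,x,\Theta)$ and $s\in[t,T]$. Let $\Gamma$ be the closure of the set of triples $(s,y,z)$ for which $(y,z)$ lies in the support of the measure $P((X_s,M_s^P)\in\cdot\,;\,s<\tau_\infty)$ on $\ccO\times\R$. Put
\[
\bar v(s,y)=\max\{z:(s,y,z)\in\Gamma\},\qquad\bar v(s,\dagger)=0 .
\]

\begin{proposition}\label{prop:DP}
We have $-\|\psi\|_\infty\le\underline v\le v^{\pc}\le v\le\bar v\le\|\psi\|_\infty$, and $\bar v$ is upper semicontinuous. Moreover, the following hold.
\begin{enumerate}[(i)]
\item $S^\theta_{s-t}\underline v(s,\cdot)\le\underline v(t,\cdot)$ for all $t\le s\le T$ and $\theta\in\Theta$.
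\item $M_s^P\le\bar v(s,X_s)$ almost surely, for all $P\in\cA(t,x,\Theta)$ and $s\in[t,T]$.
\item Let $U\subset[0,T]$ be relatively open and let $F$ be continuous on $Q$. Suppose that $M^P_s\le F(s,X_s)$ almost surely on $\{s<\tau_\infty\}$, for all $P$ and $s$ as in (ii) with $s\in U$. Then $\bar v\le F$ on $U\times\ccO$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $\Gamma$ is closed and its last coordinate is bounded by $\|\psi\|_\infty$. Its sections are non-empty because $\cA(s,y,\Theta)\ne\emptyset$. So $\bar v$ is well defined and upper semicontinuous. A measure is carried by its support, which gives (ii), and the case $s=t$ gives $v\le\bar v$. In (iii), the inequality $z\le F(s,y)$ passes to the supports and then to their closure.

By Lemma \ref{le:linear}, $S_\delta^\theta$ and $S_\delta$ preserve bounded lower semicontinuous functions. By Lindel\"of's theorem, the supremum of a family of lower semicontinuous functions on $\ccO$ equals the supremum of a countable subfamily. Hence, for such a function $f$ and $\eps>0$, there is a Borel map $\vartheta$ with countable range such that $S_\delta^{\vartheta(x)}f(x)\ge S_\delta f(x)-\eps$. Using one such map for each step of a partition shows that $\underline v\le v^{\pc}$.

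Since $S_{\delta+\delta'}\le S_\delta S_{\delta'}$, the expression defining $\underline v$ increases under refinement. So $\underline v(s,\cdot)$ is the increasing limit along one sequence of partitions, again by Lindel\"of's theorem. Adding the point $t$ to these partitions and using monotone convergence proves (i).
\end{proof}

\section{The Kolmogorov equation}\label{sec:K}

We now relate $v$ to the equation
\begin{equation}\label{eq:PDE}
-\partial_tv-Gv=0\quad\text{on }[0,T)\times\ccO,\qquad v(T,\cdot)=\psi .
\end{equation}
The equation is imposed on the boundary of $\ccO$ as well, and no boundary values are prescribed. To include unbounded payoffs, we consider exponents $p\in\{0\}\cup[1,\infty)$ for which
\begin{equation}\tag{M$_p$}
\lim_{r\to\infty}\ \sup_{\theta\in\Theta}\sum_{i\in I_0}\int_{|z|>r}|z|^p\,\nu^i(dz)=0 .
\end{equation}
Note that (M$_0$) is part of Assumption \ref{ass}. Let $\cT_p$ be the set of $\phi\in C^{1,2}(Q)$ for which $\phi/\jx^p$ is bounded.

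An upper semicontinuous $u:Q\to\R$ with $u/\jx^p$ bounded is a \emph{subsolution} if $(\partial_t\phi+G\phi)(t,x)\ge0$ whenever $\phi\in\cT_p$, $\phi\ge u$ on $Q$, $\phi(t,x)=u(t,x)$ and $t<T$. \emph{Supersolutions} are lower semicontinuous and satisfy the reversed inequalities. A \emph{viscosity solution} of \eqref{eq:PDE} is a continuous sub- and supersolution which equals $\psi$ at time $T$.

\begin{theorem}\label{thm:main}
Let $\Theta$ satisfy Assumption \ref{ass}, and let $v$ be given by \eqref{eq:v}.
\begin{enumerate}[(i)]
\item For every $\psi\in C_0(\ccO)$, $v$ is the unique viscosity solution of \eqref{eq:PDE} in $C_0(Q)$.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item condition (R) holds;
\item $u\le w$ for every bounded subsolution $u$ and bounded supersolution $w$ with $u(T,\cdot)\le w(T,\cdot)$;
\item for every $\psi\in C_b(\ccO)$, $v$ is the unique bounded viscosity solution of \eqref{eq:PDE};
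\item for $\psi=0$, the only bounded viscosity solution of \eqref{eq:PDE} is $0$.
\end{enumerate}
If they hold, no law in $\cA(t,x,\Theta)$ explodes.
\item If (M$_p$) holds for some $p\ge1$, then so does (R). In this case, for every continuous $\psi=o(\jx^p)$, $v$ is the unique viscosity solution of \eqref{eq:PDE} which is $o(\jx^p)$ uniformly in $t$.
\end{enumerate}
In (i), (ii)(c) and (iii) we also have $v=v^{\pc}$.
\end{theorem}

The proof is completed in Section \ref{sec:proof}. We start with some standard properties, in the form needed here.

\begin{lemma}\label{le:visc}
The following statements hold, as do their counterparts for supersolutions.
\begin{enumerate}[(i)]
\item Let $u$ be bounded and $A\ge\sup u$. To show that $u$ is a subsolution, it suffices to test with $\phi\in\cD$ satisfying $\phi(\dagger)=A$. In particular, for bounded functions the notion does not depend on $p$.
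\item If $u\in\cT_p$ and $\partial_tu+Gu\ge0$, then $u$ is a subsolution.
\item Let $F\in\cT_p$ satisfy $\partial_tF+GF\le0$. If $u$ is a subsolution, so is $u-F$. If $w$ is a supersolution, so is $w+F$.
\item If continuous subsolutions $u_k$ with $|u_k|\le A\jx^p$ converge locally uniformly to $u$, then $u$ is a subsolution.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\phi,\phi'\in\cT_p$, condition (M$_p$) gives
\begin{equation}\label{eq:glue}
G\big(\gamma_r\phi+(1-\gamma_r)\phi'\big)\longrightarrow G\phi\quad\text{locally uniformly as }r\to\infty .
\end{equation}
Taking $\phi'=A$ proves (i), and also shows that $G\phi$ is continuous.

For (ii), let $f=\phi-u\ge0$ vanish at $(t,x)$ with $t<T$. Then $\partial_tf(t,x)\ge0$. For large $r$ we have $\ccL^\theta f(t,x)\ge\ccL^\theta(\gamma_rf)(t,x)$, and the right side is the limit of $\delta^{-1}S^\theta_\delta(\gamma_rf(t,\cdot))(x)\ge0$ as $\delta\downarrow0$. The claim follows. Part (iii) is a consequence of the sublinearity of $G$.

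For (iv), let $\phi$ touch $u$ from above at $\xi\in[0,T)\times\ccO$. Put $\omega(\alpha)=1-e^{-|\alpha|^2}$ and
\[
\phi_r=\gamma_r\phi+(1-\gamma_r)A\jx^p+r^{-1}\omega(\cdot-\xi),
\]
with $r$ so large that $\gamma_r=1$ near $\xi$. Then $u_k-\phi_r\le\gamma_r(u_k-u)-r^{-1}\omega(\cdot-\xi)$, with equality at $\xi$. So $u_k-\phi_r$ has a global maximum at a point $\xi_k$ for large $k$, and $\xi_k\to\xi$. By continuity, $(\partial_t\phi_r+G\phi_r)(\xi)\ge0$. Now let $r\to\infty$.
\end{proof}

Denote by $\underline v_*$ the lower semicontinuous envelope of $\underline v$ on $Q$.

\begin{proposition}\label{prop:env}
Let $\psi\in C_b(\ccO)$. Then $\bar v$ is a subsolution, $\underline v_*$ is a supersolution, and $\bar v(T,\cdot)\le\psi\le\underline v_*(T,\cdot)$. If $\psi\in C_0(\ccO)$, both functions vanish at infinity, uniformly in $t$.
\end{proposition}
\begin{proof}
Let $\phi\in\cD$, with $\phi(\dagger)=\|\psi\|_\infty$, touch $\bar v$ from above at $\xi=(t,x)$, where $t<T$. Take $\chi$ as in Lemma \ref{le:dynkin} and $0<\delta<T-t$. For $s<T-\delta$, Proposition \ref{prop:DP}(ii) and \eqref{eq:second} give
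\[
M^P_s=E^P[M^P_{s+\delta}\,|\,\ccF_s]\le\phi(s,X_s)+\delta\chi(s,X_s)+C_\chi\delta^2 .
\]
By Proposition \ref{prop:DP}(iii), $\bar v(\xi)\le\phi(\xi)+\delta\chi(\xi)+C_\chi\delta^2$. Letting $\delta\downarrow0$ gives $\chi(\xi)\ge0$. The bounded continuous function $\partial_t\phi+G\phi$ is the pointwise infimum of all such $\chi$, so it is non-negative at $\xi$.

Next let $\phi\in\cD$, with $\phi(\dagger)=-\|\psi\|_\infty$, touch $\underline v_*$ from below at $\xi$. Fix $\theta$, and take $\chi\in\cD$ with $\chi\le\partial_t\phi+\ccL^\theta\phi$ and $\chi(\dagger)\le0$. We use Proposition \ref{prop:DP}(i), and \eqref{eq:second} for $\{\theta\}$, $-\phi$ and $-\chi$. This gives
\[
\underline v\ge\phi+\delta\chi-C_\chi\delta^2\quad\text{on }[0,T-\delta]\times\ccO .
\]
The right side is continuous, so the inequality holds for $\underline v_*$ at $\xi$. As before, $\chi(\xi)\le0$, and hence $(\partial_t\phi+\ccL^\theta\phi)(\xi)\le0$ for every $\theta$.

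If $\phi\in\cD$ does not depend on time and $\phi\ge\psi$ on $\ccO\cup\{\dagger\}$, then $M_s^P\le\phi(X_s)+C_\phi(T-s)$. Thus $\bar v(T,\cdot)\le\phi$, and so $\bar v(T,\cdot)\le\psi$. In the same way, $\underline v(s,\cdot)\ge S^\theta_{T-s}\psi$ yields $\underline v_*(T,\cdot)\ge\psi$.

Finally, let $\psi\in C_0(\ccO)$, with $\|\psi\|_\infty\le1$ by scaling. Take $f$ from Lemma \ref{le:cut}(i) with $K=\{|\psi|\ge\eps\}$. By \eqref{eq:dynkin}, $|M_s^P|\le f(s,X_s)+\eps(1+T)$. Hence $\bar v$ and $-\underline v_*$ are at most $f+\eps(1+T)$, and $f$ vanishes for large $|x|$.
\end{proof}

\subsection{Uniqueness}
We measure distances linearly in the branching coordinates and quadratically in the others:
\[
\varrho(x)=\sum_{i\in I}|x_i|+|x_J|^2 .
\]
The next result does not use (R).

\begin{proposition}\label{prop:comp}
There is a constant $c\ge0$, depending only on $d$ and $\cK$, with the following property. Let $u$ be a subsolution and $w$ a supersolution with $|u|,|w|\le K$ and
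\begin{equation}\label{eq:infty}
\limsup_{|x|\wedge|y|\to\infty}\ \sup_{t,s}\big(u(t,x)-w(s,y)\big)\le0 .
\end{equation}
\begin{enumerate}[(i)]
\item If $u(T,x)-w(T,y)\le K\varrho(x-y)$ for all $x,y\in\ccO$, then
\[
u(t,x)-w(t,y)\le Ke^{c(T-t)}\varrho(x-y)\qquad\text{for all }t\in[0,T],\ x,y\in\ccO .
\]
\item If $u(T,\cdot)\le w(T,\cdot)$, then $u\le w$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first deduce (ii) from (i). Given $\eps>0$, we have $u(T,x)-\eps-w(T,y)\le K'\varrho(x-y)$ for all $x,y$ if $K'$ is large. Otherwise there are $x^k,y^k$ with $u(T,x^k)-w(T,y^k)>\eps+k\varrho(x^k-y^k)$. Then $x^k-y^k\to0$, both sequences are bounded by \eqref{eq:infty}, and a limit point contradicts $u(T,\cdot)\le w(T,\cdot)$. Now apply (i) to $u-\eps$, with $K'\ge K+\eps$ and $y=x$.

\emph{Step 1: penalization.} Suppose that the conclusion of (i) fails. For small $\eta>0$ it still fails after replacing $u$ by $u-\eta(1+T-t)$. We make this replacement. Then $-2K\le u\le K$, and $u(t,x)\le w(s,y)$ if both $|x|$ and $|y|$ are large. Moreover, $\partial_t\phi+G\phi\ge\eta$ wherever a test function touches $u$ from above before time $T$.

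For $\kappa\in(0,1)$ choose a smooth even convex function $\varphi$ with
\begin{equation}\label{eq:YW}
|r|\vee\kappa\le\varphi(r)\le|r|+\kappa,\qquad|\varphi'|\le1,\qquad|r|\varphi''(r)\le\kappa .
\end{equation}
As in \cite{YW}, take $\varphi(0)=\kappa$, $\varphi'(0)=0$, and let $\varphi''$ be even, supported in $[-\kappa,\kappa]$, bounded by $\kappa/|r|$ and of total mass $2$. Put $\varrho_\kappa(x)=\sum_{i\in I}\varphi(x_i)+|x_J|^2$ and
\[
\Phi(t,x,s,y)=Ke^{c(T-t)}\varrho_\kappa(x-y)+L(t-s)^2 .
\]
Extend $u$ by $-2K$ and $w$ by $2K$ outside $Q$. For small $\kappa$, the function $u(t,x)-w(s,y)-\Phi(t,x,s,y)$ has a positive maximum, bounded below independently of $L$. It is attained at a point $(\hat t,\hat x,\hat s,\hat y)\in Q^2$ with $\varrho(\hat x-\hat y)\le2$, and these points stay bounded as $L\to\infty$. If $\hat t\vee\hat s=T$ along a sequence $L\to\infty$, a limit point would contradict the hypothesis at time $T$. We fix $L$ with $\hat t,\hat s<T$.

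\emph{Step 2: test functions.} Apply Lemma \ref{le:sum} with a small $\eps>0$. It provides points $(t,x,s,y)$ and $(t',x',s',y')$ within $2\eps$ of the maximum point, bounded test functions $\phi_1,\phi_2$, and a function $\pi$ with $\|\pi\|_{C^2_b}\le C\eps$. Since $u(t',x')>w(s',y')$, both primed points lie in $Q$, and $t',s'<T$. Below, $\phi_1$ and all expressions derived from it are evaluated at $(t',x')$, and those derived from $\phi_2$ at $(s',y')$. Thus
\begin{equation}\label{eq:contra}
\eta\le\partial_t\phi_1-\partial_t\phi_2+\sup_{\theta\in\Theta}\big(\ccL^\theta\phi_1-\ccL^\theta\phi_2\big).
\end{equation}
Let $\Delta=x-y$ and $\Lambda=Ke^{c(T-t)}\ge K$. We have $\varrho(\Delta)\le3$ for small $\eps$. We write $o(1)$ for terms which tend to $0$ with $\eps$, uniformly in $\theta$, while all other quantities are fixed. The first-order conditions in \eqref{eq:H} read
\begin{equation}\label{eq:first}
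\partial_t\phi_1-\partial_t\phi_2=-c\Lambda\varrho_\kappa(\Delta)+o(1),\qquad\nabla\phi_j=\Lambda\nabla\varrho_\kappa(\Delta)+o(1),\quad j=1,2 .
\end{equation}

\emph{Step 3: drift and common noise.} The $I$-components of $b^\theta(x)$ do not depend on $x_J$. Since $|\varphi'|\le1$ and $|\Delta_J|^2\le3$,
\begin{align*}
b^\theta(x')\cdot\nabla\phi_1-b^\theta(y')\cdot\nabla\phi_2&\le C\Lambda\big(|\Delta_I|+|\Delta_J|(|\Delta_I|+|\Delta_J|)\big)+o(1)\\
&\le C\Lambda\varrho_\kappa(\Delta)+o(1).
\end{align*}
The function $\Phi$ does not change if $x$ and $y$ are shifted by the same vector. So by \eqref{eq:H},
\[
z\mapsto\phi_1(t',x'+z)-\phi_2(s',y'+z)-\pi\big((0,z),(0,z)\big)
\]
has a global maximum at $0$. Hence $\cM^i\phi_1-\cM^i\phi_2\le o(1)$ for all $i\in I_0$. This settles the term $i=0$. For $i\in I$, put $X=(x_i')^+$ and $Y=(y_i')^+$, and write
\begin{equation}\label{eq:split}
X\cM^i\phi_1-Y\cM^i\phi_2=(X\wedge Y)(\cM^i\phi_1-\cM^i\phi_2)+(X-Y)^+\cM^i\phi_1+(Y-X)^+\cM^i(-\phi_2).
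\end{equation}
The first term on the right is at most $o(1)$.

\emph{Step 4: excess noise.} By \eqref{eq:H}, the function $z\mapsto\phi_1(t',x'+z)-\Lambda\varrho_\kappa(\Delta+z)-\pi((0,z),0)$ has a global maximum at $0$. We use this for the diffusion part and for the jumps with $|z|\le1$. For $|z|>1$ we only use \eqref{eq:first} and the fact that the oscillation of $\phi_1$ is at most $4K+2\eps$. This yields
\begin{align*}
\cM^i\phi_1\le{}&\frac\Lambda2\tr\big(a^iD^2\varrho_\kappa(\Delta)\big)+C\Lambda+o(1)\\
&+\Lambda\int_{|z|\le1}\big(\varrho_\kappa(\Delta+z)-\varrho_\kappa(\Delta)-z\cdot\nabla\varrho_\kappa(\Delta)\big)\,\nu^i(dz).
\end{align*}
Let $\Sigma=\sup_{r\ge\Delta_i}\varphi''(r)$. The matrix $D^2\varrho_\kappa$ is diagonal and $a^i_{kk}=0$ for $k\in I\setminus\{i\}$, so the trace is at most $C(1+\Sigma)$. Since $z_I\ge0$ for $\nu^i$-almost all $z$, the integrand is at most
\[
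\tfrac12\Sigma z_i^2+2\sum_{k\in I\setminus\{i\}}z_k+|z_J|^2 .
\]
By \eqref{eq:adm}, $\int_{|z|\le1}z_k\,d\nu^i\le\cK$ for $k\in I\setminus\{i\}$. Therefore $\cM^i\phi_1\le C\Lambda(1+\Sigma)+o(1)$.

Now $(X-Y)^+\le\Delta_i^++o(1)$, and \eqref{eq:YW} gives $\Delta_i^+\Sigma\le\kappa$. Consequently
\[
(X-Y)^+\cM^i\phi_1\le C\Lambda(|\Delta_i|+\kappa)+o(1)\le C\Lambda\varrho_\kappa(\Delta)+o(1).
\]
As $\varrho_\kappa$ is even, the same argument with $-\phi_2$ and $-\Delta$ bounds the last term in \eqref{eq:split}.

Inserting these estimates into \eqref{eq:contra}, we obtain $\eta\le(C-c)\Lambda\varrho_\kappa(\Delta)+o(1)$, where $C$ depends only on $d$ and $\cK$. For $c=C$ and small $\eps$ this is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Propositions \ref{prop:env} and \ref{prop:comp}(ii) give $\bar v\le\underline v_*$. By Proposition \ref{prop:DP},
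\begin{equation}\label{eq:equal}
\underline v_*=\underline v=v^{\pc}=v=\bar v .
\end{equation}
So $v$ is continuous and solves \eqref{eq:PDE}. Uniqueness follows from Proposition \ref{prop:comp}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Assume (a), and let $|u|,|w|\le M$. Take $f$ from Lemma \ref{le:cut}(ii) and put $F=2M(1-f+\eps(T-t))\ge0$. Then $\partial_tF+GF\le0$, so $u-F$ is a subsolution. It is at most $-M$ for large $|x|$, and Proposition \ref{prop:comp}(ii) gives $u\le w+F$. Since $F\le2M\eps(1+T)$ on $[0,T]\times K$, with $\eps$ and $K$ arbitrary, (b) follows. Applying \eqref{eq:dynkin} to $-f$ also shows that $P(\tau_\infty>T)\ge1-\eps(1+T)$ for $x\in K$ and $P\in\cA(t,x,\Theta)$. So there is no explosion.

If (b) holds, Proposition \ref{prop:env} gives \eqref{eq:equal} and hence (c). Clearly (c) implies (d). It remains to show that (d) fails if (R) fails. We are then in case (A) with $m\ge1$.

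\emph{Step 1: a subsolution.} Take a non-zero solution of \eqref{eq:ric} and stop it shortly after it leaves $0$. Since $R(0)=0$, we may extend it by zero to the left and shift time. In this way we obtain a solution $\lambda$ on $[0,T/m]$ with $\lambda(T/m)\ne0$. Let $\mu(s)=e^{-C_0s}\lambda(s/m)$. By Lemma \ref{le:R},
\[
\dot\mu_i\le\tfrac1mR_i(\mu)-C_0\mu_i .
\]
The numbers $R_i^\theta(\mu)+C_0\mu_i$ are non-negative. So for $x\in\ccO$,
\[
\sup_\theta\sum_{i\in I}x_i\big(R_i^\theta(\mu)+C_0\mu_i\big)\ge\max_{i\in I}x_i\big(R_i(\mu)+C_0\mu_i\big)\ge\frac1m\sum_{i\in I}x_iR_i(\mu).
\]
Hence $\sup_\theta\sum_ix_iR_i^\theta(\mu)\ge\dot\mu\cdot x$. By \eqref{eq:exp}, $R_0^\theta\ge0$ and Lemma \ref{le:visc}(ii), the function $u(t,x)=-e^{-\mu(T-t)\cdot x}$ is a subsolution. It satisfies $u\le0$, $u(T,\cdot)=-1$ and $u(0,\cdot)\not\equiv-1$.

\emph{Step 2: a solution above it.} Let $v_k$ be the value function for $\psi=-\gamma_k$. By part (i), it is a viscosity solution in $C_0(Q)$. The sequence takes values in $[-1,0]$ and decreases to a limit $v_\infty$ with $v_\infty(T,\cdot)=-1$. Proposition \ref{prop:comp}(ii) gives $u\le v_k$, and so $u\le v_\infty$.

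We claim that $v_\infty$ is continuous. By \eqref{eq:gamma}, $|\gamma_k(x)-\gamma_k(y)|\le(C/k)(1+\varrho(x-y))$. For large $k$, Proposition \ref{prop:comp}(i) applies to $v_k-C/k$ and $v_k$ with $K=2$. It yields
\begin{equation}\label{eq:space}
|v_k(t,x)-v_k(t,y)|\le C/k+2e^{cT}\varrho(x-y).
\end{equation}
Fix $x$ and $\eps>0$. Choose a time-independent $\chi\in\cD$ with $\chi\ge1\wedge2e^{cT}\varrho(\cdot-x)$, $\chi(\dagger)=1$ and $\chi(x)\le\eps$. Then $|v_k(s,y)-v_k(s,x)|\le C/k+\chi(y)$ for all $y\in\ccO\cup\{\dagger\}$, where $v_k(s,\dagger)=0$. For $t\le s$, \eqref{eq:equal} and Proposition \ref{prop:DP} show that $v_k(t,x)$ lies between the infimum and the supremum of $E^P[v_k(s,X_s)]$ over $P\in\cA(t,x,\Theta)$. By \eqref{eq:dynkin},
\[
|v_k(t,x)-v_k(s,x)|\le C/k+\eps+C_\chi(s-t).
\]
Letting $k\to\infty$ here and in \eqref{eq:space} proves the claim.

By Dini's theorem and Lemma \ref{le:visc}(iv), $1+v_\infty$ is a bounded viscosity solution for $\psi=0$. It dominates $1+u$ and therefore does not vanish identically.
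\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Constants may now depend on $p$ and on the moments in (M$_p$). In case (A),
\[
R_i^\theta(\lambda)\le|\lambda|\Big(|b^i|+\int_{|z|>1}|z|\,d\nu^i\Big)\le C|\lambda|,
\]
so (R) follows from Gronwall's inequality.

For $|z|>1$ we have $|\langle x+z\rangle^p-\jx^p|\le C|z|^p\jx^{p-1}$. With Taylor's formula for the small jumps, this gives $\cM^i\jx^p\le C\jx^{p-1}$ and hence $G\jx^p\le C\jx^p$. So $V(t,x)=e^{C(T-t)}\jx^p$ satisfies $\partial_tV+GV\le0$.

Let $u$ and $w$ be a sub- and a supersolution which are $o(\jx^p)$ uniformly in $t$, with $u(T,\cdot)\le w(T,\cdot)$. By Lemma \ref{le:visc}, $(u-\eps V)\vee(-k)$ is a bounded subsolution and $(w+\eps V)\wedge k$ is a bounded supersolution. For large $k$ they are ordered at time $T$, and hence everywhere by part (ii). Thus $u\le w+2\eps V$ for all $\eps>0$, which proves uniqueness.

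For existence, let $\sigma_k$ be smooth, concave and non-decreasing, equal to the identity on $[0,k]$ and eventually constant. Then $\sigma_k(V)\in\cD$, and by concavity
\[
(\partial_t+\ccL^\theta)\sigma_k(V)\le\sigma_k'(V)\,(\partial_t+\ccL^\theta)V\le0 .
\]
From \eqref{eq:dynkin} and Fatou's lemma we get $E^P[\langle X_T\rangle^p]\le V(t,x)$ for all $P\in\cA(t,x,\Theta)$. The truncations $\psi_k=(-k)\vee\psi\wedge k$ satisfy $|\psi-\psi_k|\le\eps_k\jx^p$ with $\eps_k\to0$. Their value functions $v_k=v_k^{\pc}$ are bounded viscosity solutions, and both $|v-v_k|$ and $|v^{\pc}-v_k|$ are at most $\eps_kV$. So $v=v^{\pc}$ is continuous and $o(\jx^p)$, and it solves \eqref{eq:PDE} by Lemma \ref{le:visc}(iv).
\end{proof}

\subsection{The non-linear Vasi\v cek-CIR and CIR models}
Without jumps, (M$_p$) holds for every $p$, and the operator is local.

\begin{corollary}\label{cor:1d}
Let $\Theta$ be a non-empty bounded set of parameters $(b^0,b^1,a^0,a^1)\in\R^2\times\R^2_{\ge0}$, and let $\psi:\R\to\R$ be continuous and of polynomial growth. Then $v$ is the unique viscosity solution of polynomial growth of
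\[
-\partial_tv-\sup_{\theta\in\Theta}\Big\{(b^0+b^1x)\,\partial_xv+\tfrac12(a^0+a^1x^+)\,\partial_{xx}v\Big\}=0,\qquad v(T,\cdot)=\psi,
\]
on $[0,T]\times\R$. If $a^0=0$ and $b^0\ge0$ throughout $\Theta$, the restriction of $v$ to $[0,T]\times\R_{\ge0}$ is the unique viscosity solution of polynomial growth on that set.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main}(iii) in case (B), and for the second claim in case (A). For $x\ge0$ both cases have the same piecewise constant laws, and hence the same value function.
\end{proof}

\begin{remark}
This contains Theorem 4.1 of \cite{FNS}, whose numbering we quote from the arXiv version. According to their Remark 4.4, the Feller condition is necessary for uniqueness. That statement concerns the open half-line. On the closed half-line, the equation at $x=0$ takes over the role of a boundary condition. We have not used their Lemma 3.6 on the continuity of $v$. Its proof translates paths, which does not preserve state-dependent characteristics, and the Lipschitz constant stated there fails for $\psi(x)=x$ and $b^1>0$.
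\end{remark}

\subsection{Models with jumps}

\begin{example}[The non-linear Heston model]
Let $m=n=1$, with $x_1$ the variance and $x_2$ the log-price. Theorem \ref{thm:main} applies if the mean reversion, its level, the volatility of variance and the correlation range over any bounded set of admissible values. This includes vanishing volatility of variance, correlation $\pm1$ and violations of the Feller condition. Uncertain jumps in both components may be added. Under (M$_1$), for instance, the robust price of a put is the unique bounded solution of \eqref{eq:PDE}.
\end{example}

For $m=1$ in case (A), Lemma \ref{le:R} shows that $R_1(\lambda)/\lambda$ is non-increasing. By Osgood's criterion, (R) is then equivalent to
\[
\int_0^\eps\frac{d\lambda}{R_1(\lambda)^+}=\infty\qquad\text{for all }\eps\in(0,1].
\]
The last example shows that the loss of uniqueness can be caused by the uncertainty alone.

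\begin{example}
Let $\ccO=\R_{\ge0}$, $T\le2$ and
\[
\ccL^\theta f(x)=x\sqrt\theta\,\big(f(x+1/\theta)-f(x)\big),\qquad\theta\in(0,1].
\]
Assumption \ref{ass} holds, with $N(r)\le r^{-1/2}$. Each single model has bounded jumps, so each linear Kolmogorov equation has a unique bounded solution. The function $(1-e^{-s})/\sqrt s$ attains its maximum $c_*\in(0,1)$ at some $s>1$. Therefore
\[
R_1(\lambda)=\sup_{0<\theta\le1}\sqrt\theta\,(1-e^{-\lambda/\theta})=c_*\sqrt\lambda,\qquad\lambda\in[0,1],
\]
and (R) fails. Indeed, both $0$ and $1-\exp(-c_*^2(T-t)^2x/4)$ are bounded classical solutions of \eqref{eq:PDE} with $\psi=0$.
\end{example}

\section{Conclusion}\label{sec:concl}
On the canonical state space, the non-linear Kolmogorov equation characterizes robust prices for every relatively compact set of admissible parameters. The boundary never obstructs uniqueness. The only obstruction comes from large jumps, and it is detected by the Riccati equation \eqref{eq:ric}. We have not treated killing or payoffs of exponential growth. Our results also do not cover other state spaces, such as the cone of positive semidefinite matrices. There, two states have no componentwise minimum, so the splitting \eqref{eq:split} is not available.

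\appendix
\section{Test functions for the comparison argument}

The following lemma is a variant of the construction in \cite{DFKN24}. Its proof follows the appendix of \cite{CIL}. We give the details because we need global maxima, and because the small jumps are not assumed to be uniformly negligible.

\begin{lemma}\label{le:sum}
Let $u$ be upper and $w$ lower semicontinuous on $\R^{1+d}$, with $|u|,|w|\le M$. Assume that $u(\xi)\le w(\zeta)$ if both $|\xi|$ and $|\zeta|$ are large. Let $\Phi\ge0$ be smooth, with $\Phi(\xi,\zeta)\to\infty$ when one argument tends to infinity and the other stays bounded. Suppose that $u(\xi)-w(\zeta)-\Phi(\xi,\zeta)$ attains a positive maximum at $\hat Z$. Then for each $\eps\in(0,1)$ there are
\begin{enumerate}[(i)]
\item points $(\xi,\zeta)$ and $(\xi',\zeta')$ within $2\eps$ of $\hat Z$, with $u(\xi')>w(\zeta')$,
\item smooth functions $\phi_1\ge u$ and $\phi_2\le w$ of oscillation at most $2M+2\eps$, with $\phi_1(\xi')=u(\xi')$ and $\phi_2(\zeta')=w(\zeta')$,
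\item a smooth function $\pi$ with $\|\pi\|_{C_b^2}\le C\eps$,
\end{enumerate}
such that
\begin{equation}\label{eq:H}
(\alpha,\beta)\mapsto\phi_1(\xi'+\alpha)-\phi_2(\zeta'+\beta)-\Phi(\xi+\alpha,\zeta+\beta)-\pi(\alpha,\beta)\quad\text{is maximal at }(0,0).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu>0$ be the maximum and $\omega(\alpha)=1-e^{-|\alpha|^2}$. For $\sigma\in(0,1]$ consider
\[
u^\sigma(\xi)=\max_{\xi'}\big(u(\xi')-|\xi-\xi'|^2/\sigma\big),\qquad w_\sigma(\zeta)=\min_{\zeta'}\big(w(\zeta')+|\zeta-\zeta'|^2/\sigma\big).
\]
The functions $u^\sigma$ and $-w_\sigma$ are semiconvex and bounded by $M$, and they decrease to $u$ and $-w$ as $\sigma\downarrow0$. The optimizers lie within $\sqrt{2M\sigma}$ of $\xi$ and $\zeta$. For $Z=(\xi,\zeta)$ put
\[
F(Z)=u^\sigma(\xi)-w_\sigma(\zeta)-\Phi(Z)-\eps\,\omega(Z-\hat Z).
\]
By the hypotheses, $F\le0$ outside a compact set which does not depend on $\sigma$. On compact sets, maxima converge along decreasing sequences of upper semicontinuous functions. So we can fix $\sigma$ with $4M\sigma\le\eps^2$ and
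\[
\sup_{|Z-\hat Z|\ge\eps}F(Z)<\mu\le F(\hat Z).
\]

Let $l_p(Z)$ be $p\cdot(Z-\hat Z)$ multiplied by a fixed smooth cut-off which equals $1$ for $|Z-\hat Z|\le3$. Choose $\delta\in(0,\eps]$ so small that, for $|p|\le\delta$, all global maximum points of $F+l_p$ satisfy $|Z-\hat Z|<\eps$ and $F(Z)>0$. Let $E$ be the set of all these points.

We show that $E$ is not a null set; this is Jensen's lemma. Let $Z_1,Z_2\in E$ belong to $p_1,p_2$, and let $|Y-\hat Z|\le3\eps$. On this ball $F+A|\cdot|^2$ is convex for some $A$. By semiconvexity and maximality,
\begin{align*}
F(Z_1)-p_1\cdot(Y-Z_1)-A|Y-Z_1|^2\le F(Y)&\le F(Z_2)-p_2\cdot(Y-Z_2)\\
&\le F(Z_1)-p_1\cdot(Z_2-Z_1)-p_2\cdot(Y-Z_2).
\end{align*}
Thus $(p_2-p_1)\cdot(Y-Z_2)\le A|Y-Z_1|^2$, and therefore $|p_2-p_1|\le4A|Z_2-Z_1|$. So a Lipschitz map sends $E$ onto the ball $\{|p|\le\delta\}$, and $E$ is not null.

By Alexandrov's theorem \citep[Theorem A.2]{CIL}, semiconvex functions have second-order Taylor expansions almost everywhere. Hence there is $Z=(\xi,\zeta)\in E$, belonging to some $p$, such that $u^\sigma$ has such an expansion at $\xi$ and $w_\sigma$ has one at $\zeta$. Let $\xi'$ and $\zeta'$ be optimizers for $\xi$ and $\zeta$. Then $u(\xi')\ge u^\sigma(\xi)>w_\sigma(\zeta)\ge w(\zeta')$, which gives (i).

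There is a smooth function $g$ with
\[
u^\sigma(\xi+\alpha)\le g(\alpha)\le u^\sigma(\xi+\alpha)+2\eps\,\omega(\alpha)\qquad\text{for all }\alpha .
\]
Indeed, near $0$ the second-order Taylor polynomial of $u^\sigma(\xi+\cdot)+\eps\omega$ satisfies these inequalities. Near any other point a constant does, and a partition of unity glues the pieces. Put $\phi_1(\xi'+\alpha)=g(\alpha)+|\xi-\xi'|^2/\sigma$. By the definition of $u^\sigma$ we have $\phi_1\ge u$, with equality at $\xi'$. Construct $\phi_2$ symmetrically. This gives (ii). Finally, let
\[
\pi(\alpha,\beta)=2\eps\,\omega(\alpha)+2\eps\,\omega(\beta)+\big(\eps\,\omega(\cdot-\hat Z)-l_p\big)\big(Z+(\alpha,\beta)\big).
\]
Then (iii) holds. Up to an additive constant, the function in \eqref{eq:H} is at most $(F+l_p)(Z+(\alpha,\beta))$, with equality at $(0,0)$. This proves \eqref{eq:H}.
\end{proof}

\end{document}
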